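\documentclass{article}
\usepackage[margin=2.4cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\LD}{\Lambda_\Delta}

\begin{document}

\title{A martingale shows that melons are branched polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurau and Ryan showed that uniform melonic $D$--balls, suitably rescaled, converge to the continuum random tree. We give a short proof, based on the observation that the distance to the root lies within $2$ of an explicit martingale with constant drift. A separate argument yields the spectral dimension $4/3$ for the full class of melonic graphs.
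\end{abstract}

\section{Introduction}

The $1/N$ expansion of a tensor model is dominated by melonic graphs, which are dual to triangulated spheres and are enumerated by trees \cite{BGRR}. The enumeration does not settle their geometry, since a triangulation has many shortcuts that its tree lacks. Gurau and Ryan \cite{GR} showed that the shortcuts only change the unit of length. Their main theorem states that uniform melonic $D$--balls, rescaled by an explicit multiple of $\sqrt n$, converge to the continuum random tree, whose Hausdorff dimension is $2$. They also derived the spectral dimension $4/3$ for a subclass, the simple melons, and argued indirectly for the rest.

Aldous' theorem \cite{Aldous} takes care of the tree. The difficulty in results of this kind is to compare the two metrics, and two methods are in use. The first is that of Albenque and Marckert \cite{AM} for stack triangulations, whose adaptation is sketched in \cite{GR}. It combines a renewal decomposition of words, a tightness argument, and an approximation of the joint law of two ancestral lines. The second is that of Curien, Haas and Kortchemski \cite{CHK} for dissections. It proves a large deviation bound along the spine of a size--biased tree, and then transfers the bound to the tree conditioned on its size. Variants cover $k$--trees \cite{DJS}, which are the closest relatives of melonic balls, as well as chordal graphs \cite{CS} and series--parallel maps \cite{ABSST}.

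We keep the plan of \cite{CHK}, which is to control all distances to the root by a union bound, and replace its machinery with two exact facts:
\begin{itemize}
\item[\textit{i})] After a bounded correction by harmonic numbers, the distance to the root has the same mean increment at every vertex of the tree.
\item[\textit{ii})] All words of a given length are equally likely to belong to the random tree of size $n$.
\end{itemize}
The first gives the scaling constant and reduces concentration to Hoeffding's inequality. The second lets one take the union bound directly at size $n$. The comparison thus needs no renewal theory, tightness argument, size--biased tree or enumeration, and it yields a uniform error of order $n^{1/4}\sqrt{\log n}$.

Several ingredients are borrowed. The recursion for the depth and a bound akin to Lemma \ref{lem:three} appear in \cite{AM,GR}. For $k$--trees, the analogous recursion is in \cite{DS}, and a harmonic number enters the constant of \cite{DJS}. Correcting an additive functional into a martingale is a classical device \cite{Gordin}, which we apply to the coupon collector. Symmetry of the letters along a branch has been exploited before, for instance in \cite{Marckert}. For the spectral dimension, first computed for branched polymers in \cite{JW}, we balance resistance against volume as is done for trees in \cite{BK,DJW}.

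Section \ref{sec:def} fixes the definitions. Sections \ref{sec:depth} and \ref{sec:haus} contain the whole proof of the scaling limit. Section \ref{sec:spec}, which does not use that proof, treats the spectral dimension. Two routine computations are placed in the appendices.

\section{Trees, melonic graphs and melonic balls}
\label{sec:def}

Fix $D\ge2$. The letters $c$ and $C$ stand for positive constants that depend only on $D$ and may change from line to line.

\subsection{Trees of words}

A \textbf{tree} $T$ is a set of finite words over the colors $\{0,\dots,D\}$ that is closed under taking prefixes. Its root is the empty word $\varnothing$. Prefixes are called ancestors, and each word counts as its own ancestor and descendant. We write $|u|$ for the length of $u$ and $\col(u)$ for its last letter, with $\col(\varnothing)=0$. If $u\wedge v$ is the longest common prefix of $u$ and $v$, their \textbf{tree distance} is
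\[
d_T(u,v)=|u|+|v|-2|u\wedge v| \;.
\]
Let $T_n$ be uniform among the trees with $n$ words.

\subsection{Rooted melonic graphs}

To \textbf{insert a melon} $u$ on an edge $xx'$ of color $i$, one replaces that edge by an edge $x\circ_u$ of color $i$, by $D$ parallel edges $\circ_u\bullet_u$ carrying the other colors, and by an edge $\bullet_ux'$ of color $i$. The \textbf{rooted melonic graph} $\cM(T)$ is grown from a single edge $IO$ of color $0$ by inserting the words of $T$ in order of length. The root is inserted on $IO$, and $ui$ is inserted on the edge of color $i$ at $\bullet_u$, with $x=\bullet_u$. This is the bijection of \cite{BGRR,GR}, so $\cM(T_n)$ is the uniform rooted melonic graph with $2n$ inner vertices.

\subsection{Melonic $D$--balls}

The dual \textbf{melonic $D$--ball} has a $D$--simplex, with distinctly colored vertices, for each inner vertex of $\cM(T)$. An edge of color $i$ glues two simplices along their facets opposite to the color $i$. Inserting $ui$ opens this facet of the simplex $\bullet_u$ and fills the slit with two simplices. This creates one vertex, of color $i$, adjacent to the $D$ vertices of the facet.

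The vertices of the ball are therefore the words of $T$, which are internal, and $D$ boundary vertices $b_1,\dots,b_D$. Let $K_u$ be the vertex set of the simplex $\bullet_u$, listed by color. Then
\begin{equation}
\label{eq:K}
K_\varnothing=(\varnothing,b_1,\dots,b_D)\;,\qquad
K_{ui}=\big(K_u \text{ with its entry of color $i$ replaced by } ui\big)\;,
\end{equation}
and two vertices are adjacent exactly when they lie in a common $K_u$, $u\in T$. We write $d(x,x')$ for the graph distance in the ball, and call $d(x)=d(\varnothing,x)$ the \textbf{depth} of $x$.

\section{Distance and depth}
\label{sec:depth}

Everything in this section is deterministic.

\subsection{From distance to depth}

For $ui\in T$, let $F_{ui}=K_u\cap K_{ui}$ be the facet on which $ui$ was inserted. It separates the ball:
\begin{equation}
\label{eq:sep}
\text{every path from a descendant of $ui$ to a non--descendant meets $F_{ui}$.}
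\end{equation}
Indeed, the words in $K_v$ are ancestors of $v$. So if $K_v$ contains a descendant of $ui$, then $v$ descends from $ui$, and by \eqref{eq:K} every entry of $K_v$ either descends from $ui$ or lies in $F_{ui}$.

\begin{lemma}
\label{lem:three}
For all $u,v\in T$, one has $\big|d(u,v)-d(u)-d(v)+2d(u\wedge v)\big|\le4$.
\end{lemma}
\noindent{\bf Proof:} If $w$ lies on the tree path from $x$ to $x'$, then
\[
0\le d(x,w)+d(w,x')-d(x,x')\le2 \;.
\]
This is trivial when $w$ is an endpoint. Otherwise, some child $wi$ is an ancestor of exactly one of $x,x'$. By \eqref{eq:sep}, a geodesic from $x$ to $x'$ then meets $F_{wi}\subset K_w$, and so passes within distance $1$ of $w$. Now take $w=u\wedge v$, add the inequalities for the pairs $(\varnothing,u)$ and $(\varnothing,v)$, and subtract the one for $(u,v)$. \hfill$\Box$

\subsection{The corrected depth}

By \eqref{eq:sep}, one has $d(ui)=1+\min_{x\in F_{ui}}d(x)$. In particular, the depth of a word does not depend on the tree containing it. Set
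\[
H_s=1+\frac12+\dots+\frac1s\;,\qquad \LD=\frac{1}{(D+1)H_D}\;.
\]
This is the constant of \cite{GR}, where it is written as an alternating sum (see Appendix \ref{app:const}).

\begin{lemma}
\label{lem:phi}
There is a function $\phi$ on words such that $\phi(\varnothing)=0$ and, for every $u$:
\begin{itemize}
\item[\textit{i})] $0\le d(u)-\phi(u)\le2$;
\item[\textit{ii})] the $D+1$ increments $\phi(ui)-\phi(u)$ lie in $[0,1]$ and have average $\LD$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof:} Let $m$ be the least depth in $K_u$, and let $s$ be the number of entries attaining it. The other entries have depth $m+1$, because $K_u$ is a clique. At the root, $(m,s)=(0,1)$. Replacing an entry of depth $m+1$ leaves $(m,s)$ unchanged. Replacing one of the $s$ entries of depth $m$ gives
\[
(m,s)\mapsto(m,s-1)\quad\text{if } s\ge2\;,\qquad\qquad (m,1)\mapsto(m+1,D)\;.
\]
In particular $1\le s\le D$. Define
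\[
\phi(u)=m+\frac{1-H_s}{H_D}\;.
\]
Both moves increase $\phi$ by exactly $1/(sH_D)$. Thus $s$ increments equal $1/(sH_D)$ and the others vanish, which gives \textit{ii}). Since $m-1\le\phi(u)\le m$ and $u\in K_u$, one also has \textit{i}). \hfill$\Box$

\section{Hausdorff dimension}
\label{sec:haus}

We use two classical results.
\begin{description}
\item[Hoeffding's inequality \cite{Hoeffding}:] If a martingale $X$ starts at $0$ and its increments lie in a fixed interval of length $1$, then $\PP(|X_k|>t)\le2e^{-2t^2/k}$.
\item[Aldous' theorem \cite{Aldous,LeGall}:] Take a Galton--Watson tree whose offspring law has mean $1$, span $1$ and variance $\sigma^2\in(0,\infty)$. Condition it to have $n$ vertices, and multiply its distances by $\sigma/\sqrt n$. It then converges in distribution, for the Gromov--Hausdorff topology, to the \textbf{continuum random tree} $(\mathcal T_{2e},d_{2e})$ coded by twice a normalized Brownian excursion.
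\end{description}
To apply the latter, declare each word open with probability $p=1/(D+1)$, independently. The words all of whose ancestors are open form the \textbf{free tree} $\fT$. When it is not empty, it is a Galton--Watson tree with $\mathrm{Binomial}(D+1,p)$ offspring, so that $\sigma^2=D/(D+1)$. Every tree with $n$ words has the same probability $p^n(1-p)^{Dn+1}$, so $\fT$ conditioned on $|\fT|=n$ is $T_n$. Hence
\begin{equation}
\label{eq:aldous}
\Big(T_n,\ \frac{d_T}{\sqrt{(D+1)n/D}}\Big)\longrightarrow(\mathcal T_{2e},d_{2e})\;.
\end{equation}

\begin{lemma}
\label{lem:conc}
With probability at least $1-2/n$, every $u\in T_n$ satisfies $\big|\phi(u)-\LD|u|\big|\le\sqrt{|u|\log n}$.
\end{lemma}
\noindent{\bf Proof:} Call a word bad if it violates this inequality. If the letters $i_1,i_2,\dots$ are independent and uniform, then $\phi(i_1\cdots i_k)-\LD k$ is a martingale by Lemma \ref{lem:phi}. By Hoeffding's inequality, the proportion of bad words of any given length is at most $2/n^2$.

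Next, $\PP(u\in T_n)$ depends only on $|u|$. Indeed, a permutation of the colors, chosen separately for each position in the word, can send $u$ to any other word of the same length, and it permutes the trees with $n$ words. Summing one length at a time,
\[
\PP(T_n\text{ contains a bad word})\le\sum_{u\text{ bad}}\PP(u\in T_n)\le\frac{2}{n^2}\sum_{u}\PP(u\in T_n)=\frac2n\;.
\]
\hfill$\Box$

\begin{theorem}
\label{th:GH}
The $n$ internal vertices of the uniform melonic $D$--ball, with the rescaled graph distance of the ball, converge in distribution for the Gromov--Hausdorff topology:
\[
\Big(T_n,\ \frac{d}{\LD\sqrt{(D+1)n/D}}\Big)\longrightarrow(\mathcal T_{2e},d_{2e})\;.
\]
\end{theorem}
\noindent{\bf Proof:} Let $h_n$ be the height of $T_n$. Combining Lemmas \ref{lem:three}, \ref{lem:phi} and \ref{lem:conc}, one has with probability at least $1-2/n$:
\begin{equation}
\label{eq:unif}
\max_{u,v\in T_n}\big|d(u,v)-\LD\,d_T(u,v)\big|\le4\sqrt{h_n\log n}+8\;.
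\end{equation}
By \eqref{eq:aldous}, the diameter of the tree, and hence $h_n$, is $O(\sqrt n)$ in probability. The right hand side of \eqref{eq:unif} is therefore $O(n^{1/4}\sqrt{\log n})=o(\sqrt n)$ in probability. The Gromov--Hausdorff distance between two metrics on one set is at most their uniform distance, so the theorem follows from \eqref{eq:aldous}. \hfill$\Box$

\medskip
The bound \eqref{eq:unif} is uniform, so it persists if one lists the vertices lexicographically and interpolates both distances linearly, as in \cite{GR}. The continuum random tree almost surely has Hausdorff dimension $2$ \cite{DLG}, that is:
\[
d_H=2\;.
\]

\section{Spectral dimension}
\label{sec:spec}

As in \cite{GR}, the diffusion takes place on the rooted melonic graph. The walker starts at $I$ and crosses a uniformly chosen incident edge at each step. Let $p_t(T)$ be the probability that it is at $I$ at time $t$. This vanishes for odd $t$, since the graph is bipartite. Following \cite{DJW}, we let the size tend to infinity first, and define $d_S$ by the decay $t^{-d_S/2}$ of the averaged return probability.

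\begin{theorem}
\label{th:spec}
The limit $P(t)=\lim_n\EE\,p_t(T_n)$ exists, and $c\,t^{-2/3}\le P(2t)\le C\,t^{-2/3}$ for all $t\ge1$. Thus $d_S=4/3$.
\end{theorem}

The proof uses three standard facts about critical trees. The first two are the size and height estimates \cite{Janson,Harris}, valid for $x\ge1$:
\begin{equation}
\label{eq:tails}
c\,x^{-1/2}\le\PP(|\fT|\ge x)\le C\,x^{-1/2}\;,\qquad \PP(\fT\text{ has height}\ge x)\le C/x\;.
\end{equation}
The third is that any fixed number of generations of $T_n$ converge in distribution to those of \textbf{Kesten's tree} $T_\infty$ \cite[Theorem 7.1]{Janson}. This tree has a spine $\xi_0=\varnothing,\xi_1,\dots$ with independent uniform letters. At the $D$ other children of each $\xi_k$ it carries independent, possibly empty, free trees. (The cited theorem concerns plane trees. One restores the colors by giving the children of each vertex a uniform set of distinct colors, in increasing order.)

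\paragraph{The infinite melon:} The neighbor of color $j\ne\col(u)$ of $\circ_u$ is $\bullet_{uj\cdots j}$, for the longest such word in the tree. Likewise, $O$ is adjacent to $\bullet_{0\cdots0}$. Almost surely, no branch of $T_\infty$ ends in an infinite run of one color. So $\cM(T_\infty)$ is well defined, and each ball around $I$ is determined by finitely many generations. The bounded function $p_t$ is thus almost surely locally constant at $T_\infty$, whence $P(t)$ exists and equals $\EE\,p_t(T_\infty)$.

\paragraph{Sub--melons and bridges:} The \textbf{sub--melon} $\cM^w$ is the graph that grows out of the edge on which $w$ is to be inserted. It is the rooted melonic graph of the subtree at $w$, up to a relabeling of colors, and is a single edge if $w\notin T$. It meets the rest of the graph only at its two ends. For $w=vj$ with $j\ne\col(v)$, the ends are $\bullet_v$ and $\circ_v$, and $\bullet_v$ plays the role of $I$.

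Suppose that a branch of the tree passes from $v$ to $vi$. Take the smallest color $j\notin\{\col(v),i\}$, which exists since $D\ge2$, and call $\cM^{vj}$ the \textbf{bridge} at $v$. One follows the branch in $\cM(T)$ by crossing the bridge from $\circ_v$ to $\bullet_v$, then the edge to $\circ_{vi}$, and so on. We write $\rho$ for the graph distance in a melonic graph.

\begin{lemma}
\label{lem:free}
In $\cM(\fT)$, let $L=\rho(I,O)$ and $W=\sum_{u\in\fT}\rho(I,\circ_u)$. Then $\EE L\le3$, and there is a constant $a\ge1$ such that
\begin{equation}
\label{eq:good}
\PP\big(|\fT|\ge R^2,\ W\le aR^3\big)\ge c/R\qquad\text{for all }R\ge1\;.
\end{equation}
\end{lemma}
\noindent{\bf Proof:} The edges of colors $0$ and $1$ contain a path from $I$ to $O$. By induction on the insertions, its inner vertices are the $\circ_u$ and $\bullet_u$ with $u\in\fT$ spelled in $0$ and $1$ only. Hence
\[
\EE L\le1+2\sum_{k\ge0}2^k(D+1)^{-k-1}=1+\frac2{D-1}\le3\;.
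\]
Given $u\in\fT$, the $|u|$ bridges on the way to $u$ are copies of $\cM(\fT)$, so the conditional mean of $\rho(I,\circ_u)$ is at most $1+4|u|$. Each generation of $\fT$ has mean size $1/(D+1)$. For an integer $h\ge1$, the words of length less than $h$ therefore contribute at most $h^2$ to the mean of $W$. Markov's inequality and \eqref{eq:tails} give $\PP(W>x)\le C/h+h^2/x$. Taking $h=\lceil x^{1/3}\rceil$ yields $\PP(W>x)\le Cx^{-1/3}$ for $x\ge1$. By \eqref{eq:tails}, the probability in \eqref{eq:good} is at least $(c-Ca^{-1/3})/R$, and one takes $a$ large. \hfill$\Box$

\paragraph{The generating function:} On $\cM(T_\infty)$, set
\[
\|f\|^2=\sum_x\deg(x)f(x)^2\;,\qquad \cE(f)=\sum_{\text{edges }xx'}\big(f(x)-f(x')\big)^2\;.
\]
The transition operator $\Pi$ is a self--adjoint contraction for this norm. For $0<y<1$, the operator $1-y\Pi$ is positive and invertible, with quadratic form $y\,\cE(f)+(1-y)\|f\|^2$. Since $\deg(I)=1$, the Cauchy--Schwarz inequality for this form gives
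\begin{equation}
\label{eq:var}
Q(y):=\sum_{t\ge0}y^tp_t(T_\infty)=\big\langle\delta_I,(1-y\Pi)^{-1}\delta_I\big\rangle=\sup_{0<\|f\|<\infty}\frac{f(I)^2}{y\,\cE(f)+(1-y)\|f\|^2}\;.
\end{equation}
Let $1/2\le y<1$ and $R=(1-y)^{-1/3}$. We show that $cR\le\EE\,Q(y)\le CR$.

\paragraph{Upper bound:} The bridges at $\xi_0,\xi_1,\dots$ are independent copies of $\cM(\fT)$. Let $L_k$ be the distance between the ends of the $k$th bridge, measured inside it. Let $\tau$ index the first bridge for which the event in \eqref{eq:good} occurs. The distance from $I$ to $\bullet_{\xi_\tau}$ is at most $\ell=\sum_{k\le\tau}(1+L_k)$, and Wald's identity gives
\[
\EE\,\ell=\EE(\tau+1)\,\EE(1+L)\le CR\;.
\]
The inner vertices $\circ_u$ of that bridge number at least $R^2$, and their average distance from $I$ is at most $\ell+aR$. Cauchy--Schwarz along a geodesic gives $f(I)^2\le2f(x)^2+2\rho(I,x)\,\cE(f)$ for every vertex $x$. Averaging over these vertices,
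\[
f(I)^2\le2R^{-2}\|f\|^2+2(\ell+aR)\,\cE(f)\;.
\]
By \eqref{eq:var}, one has $Q(y)\le4(\ell+aR)$, and so $\EE\,Q(y)\le CR$.

\paragraph{Lower bound:} Let $r=\lceil R\rceil$, and call $k\in\{1,\dots,r\}$ a \textbf{turn} if $\col(\xi_k)\ne\col(\xi_{k-1})$. The number $J$ of turns is $\mathrm{Binomial}(r,D/(D+1))$, so $J\ge r/2$ with probability at least $1/2$.

The words not descending from $\xi_r$ number $r+V$, where $V$ is the total size of $Dr$ free trees. By \eqref{eq:tails}, $\EE\min(|\fT|,x)\le C\sqrt x$, and hence $\PP(V\ge x)\le Cr/\sqrt x$. So for a large constant $b$, the event $\{J\ge r/2,\ V\le br^2\}$ has probability at least $1/4$. Assume that it occurs.

For a turn $k$, let $A_k$ be the set of inner vertices of $\cM^{\xi_k}$. Exactly two edges leave $A_k$, and they end at $\bullet_{\xi_{k-1}}$ and $\circ_{\xi_{k-1}}$. These two vertices lie in $A_l$ for every earlier turn $l$, as does $A_k$ itself, so no edge leaves two of the sets. Let $f(x)$ be the fraction of turns $k$ with $x\notin A_k$. Then $f$ vanishes on the melons descending from $\xi_r$, and
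\[
f(I)=1\;,\qquad \cE(f)=\frac2J\le\frac4r\;,\qquad \|f\|^2\le2+2(D+1)(r+V)\le Cr^2\;.
\]
By \eqref{eq:var}, $Q(y)\ge cR$ on this event, and so $\EE\,Q(y)\ge cR$.

\paragraph{Conclusion:} We have shown that
\begin{equation}
\label{eq:Q}
c\,(1-y)^{-1/3}\le\sum_{t\ge0}P(2t)\,y^{2t}\le C\,(1-y)^{-1/3}\;,\qquad 1/2\le y<1\;.
\end{equation}
Moreover, $P(2t)=\EE\|\Pi^t\delta_I\|^2$ is non--increasing in $t$. These two facts imply Theorem \ref{th:spec}, by the elementary argument of Appendix \ref{app:taub}. \hfill$\Box$

\appendix

\section{The scaling constant}
\label{app:const}

In \cite{GR}, the quantity $\LD^{-1}/(D+1)$ is given by the first sum below. Putting $j=D+1-r$ and using $r\binom Dr=j\binom Dj$, one finds:
\[
\sum_{r=0}^D(-1)^{D-r}\binom Dr\frac{r}{(D+1-r)^2}=\sum_{j=1}^D\frac{(-1)^{j-1}}{j}\binom Dj=\int_0^1\frac{1-x^D}{1-x}\,dx=H_D\;.
\]
The middle equality follows by expanding $x^D=(1-(1-x))^D$.

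\section{From the generating function to the return probability}
\label{app:taub}

Let $G(s)=\sum_{j\ge0}P(2j)e^{-j/s}$. By \eqref{eq:Q} with $y=e^{-1/(2s)}$, one has $c\,s^{1/3}\le G(s)\le C\,s^{1/3}$ for $s\ge1$. Monotonicity gives the upper bound:
\[
t\,P(2t)\le\sum_{j\le t}P(2j)\le e\,G(t)\le eC\,t^{1/3}\;.
\]
For $\lambda\ge1$, split the sum defining $G(\lambda t)$ at $j=t$ and use monotonicity again:
\[
c\,(\lambda t)^{1/3}\le G(\lambda t)\le eC\,t^{1/3}+\lambda t\,P(2t)\;.
\]
Choosing $\lambda$ with $c\lambda^{1/3}\ge2eC$ gives the lower bound.

\end{document}
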